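\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[noadjust]{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{ndef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\R{\mathbb{R}}
\def\pc{\mathtt{P_c}}
\def\sinr{\mathtt{SINR}}
\def\No{\mathtt{N}_0}
\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\one{\mathbf{1}}
\def\dd{\mathrm{d}}
\def\Type{\textsc{Type}}

\title{Coverage of Clustered HetNets under Max-Power Association: A Short Proof by Random Biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saha, Dhillon, Miyoshi and Andrews found the exact coverage probability, under max-power association, of a $K$-tier heterogeneous cellular network (HetNet) in which each tier of base stations (BSs) is a Poisson point process (PPP) or a Poisson cluster process (PCP). In this paper, we give a short proof of their result. The main step removes the interference from the problem: up to a constant and a weight for noise, the coverage probability equals an association probability in the same network with independent random biases. For association, only the best BS of each cluster matters, and these BSs form a PPP. The coverage formulas then follow from Poisson void probabilities, without conditioning on the parent processes and without generating or sum-product functionals. The proof covers both types of users, thermal noise, tier-dependent thresholds and arbitrary offspring densities.
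\end{abstract}

\begin{IEEEkeywords}
Heterogeneous cellular network, Poisson cluster process, coverage probability, random biasing, displacement theorem.
\end{IEEEkeywords}

\section{Introduction}

Small cells are often installed in groups around traffic hotspots. The PCP describes such deployments, since it couples the BSs to each other and, through shared cluster centers, to the users. This coupling also makes coverage hard to compute. When a user connects to the BS with the largest average received power, the position of that BS carries information about its cluster, and hence about the strongest interferers. Saha, Dhillon, Miyoshi and Andrews overcame this difficulty for a general $K$-tier HetNet in \cite[Theorems~1 and~2]{SDMA}. We prove the same two theorems by an argument in which the joint law of the serving distance and the interference is never needed.

\subsection{Background and related works}

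The existing derivations follow the method that Miyoshi introduced for one tier \cite{Miyoshi18}. Given its parent process, a PCP is an inhomogeneous PPP. One computes the conditional coverage probability with the probability generating functional (PGFL) of this PPP. The result contains a sum over the parents multiplied by a product over the parents, and its mean, a sum-product functional, is found from the Campbell--Mecke formula and a second PGFL. The proof in \cite{SDMA} carries this out for $K$ tiers, by way of the conditional contact distances, association probabilities and serving distances.

Saha, Afshang and Dhillon \cite{SAD20} later gave a more compact derivation, for zero noise and a common threshold, by first projecting all tiers onto a half line. It also yields the moments of the meta distribution. For a related single-tier device-to-device model, Miyoshi \cite{Miyoshi22} used Campbell's formula in place of the serving distance, together with Neveu's exchange formula. Both arguments still condition on the parents and then average a sum-product expression. Sum-product functionals of the PCP itself were obtained from its reduced Palm distribution in \cite{SAD18}, for association by instantaneous signal-to-interference ratio.

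Several of our ingredients are known. The product form of the success probability under Rayleigh fading is standard, see e.g.\ \cite{ABG,Jo}. Absorbing powers, shadowing or random association weights into the distances is familiar for PPP networks \cite{BK,DA,LW}. Lemma~\ref{lem:leader} below is the Poisson case of the classical competing risks formula \cite{KP}. The observation that the clusters reaching a given region form a Poisson process underlies the simulation method of \cite{BrixKendall}.

\subsection{Contributions}

The coverage formulas are those of \cite{SDMA}. Our contribution is the proof, which has two parts.

{\em Coverage as association.} We read the factor that an interferer contributes to the success probability, together with the constraint that it be weaker on average than the serving BS, as the tail of a random distance. This turns coverage into a question about the nearest point of a randomly perturbed network (Lemma~\ref{lem:bias}). To our knowledge, this identity and its use here are new.

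{\em One BS per cluster.} A nearest point can be found by taking the nearest point of each cluster and then comparing these. Both stages involve only a PPP, so one elementary formula (Lemma~\ref{lem:leader}), used twice, gives the result. Clustered and unclustered serving tiers are treated together.

\section{System Model}

\subsection{PCP Preliminaries}

\begin{ndef}[Poisson cluster process]
Take a homogeneous PPP of {\em parents} in $\R^2$ with intensity $\lambda_{\rm p}$. Independently for each parent $\bz$, form a {\em cluster} of ${\tt Poisson}(\bar m)$ many independent and identically distributed (i.i.d.) points with density $g(\cdot-\bz)$. The union of the clusters is the PCP $\Phi(\lambda_{\rm p},g,\bar m)$. Its intensity is $\bar m\lambda_{\rm p}$.
\end{ndef}

A PPP with mean measure $\mu$ has no point in a set $B$ with probability $e^{-\mu(B)}$. Apart from this, we use three textbook facts \cite[Chs.~3 and~5]{LP}.
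\begin{itemize}
\item {\em Construction.} A ${\tt Poisson}(\bar m)$ number of i.i.d.\ points with density $f$ is a PPP with intensity $\bar m f$. Thus a cluster with a given center is a PPP.
\item {\em Superposition and restriction.} A union of independent PPPs is a PPP, and the mean measures add. The restrictions of a PPP to disjoint sets are independent PPPs.
\item {\em Displacement.} Let each point $\bz$ of a PPP with mean measure $\mu$ independently produce at most one point of another space, and let $Q(\bz,B)$ be the probability that it produces a point in $B$. Then the points produced form a PPP with mean measure $\int Q(\bz,\cdot)\,\mu(\dd\bz)$.
\end{itemize}

\subsection{$K$-tier HetNet Model}

We use the model of \cite[Sec.~II-B]{SDMA}. The tiers $\Phi_j$ are independent and are indexed by a disjoint union $\cK=\cK_1\cup\cK_2$ of size $K$. For $j\in\cK_1$, tier $j$ is a PCP $\Phi(\lambda_{{\rm p}_j},g_j,\bar m_j)$, and $f_{{\rm d}_j}(\cdot|\bz)$ denotes the density of $\|\by\|$ when $\by$ has density $g_j(\cdot-\bz)$. For $j\in\cK_2$, it is a homogeneous PPP with intensity $\lambda_j$. The typical user is at the origin and is of one of two types.

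\Type~1: {\em Independent user.} The user sees the tiers just described.

\Type~2: {\em Hotspot user.} The users form a PCP that shares its parents with a tier $q\in\cK_1$. As in \cite{SDMA}, the network seen by the typical user is the \Type~1 network with one independent cluster added to $\Phi_q$. This {\em representative cluster} is a tier-$q$ cluster centered at the user's own parent $\bz_0$. Here $-\bz_0$ has the offspring density of the users, and the density of $\|\bz_0\|$ is written $f_{{\rm d}_{\rm u}}(\cdot|0)$.

A BS $\by\in\Phi_j$ is received with power $P_jh_{\by}\|\by\|^{-\alpha}$, where $\alpha>2$ and the fading gains $h_{\by}$ are i.i.d.\ exponential with unit mean. The serving BS $\bx^*$ maximizes the average power $P_j\|\by\|^{-\alpha}$. On the event $\cS_i=\{\bx^*\in\Phi_i\}$, the signal-to-interference-and-noise ratio is
\begin{equation*}
\sinr=\frac{P_ih_{\bx^*}\|\bx^*\|^{-\alpha}}{\No+\sum_{j\in\cK}\sum_{\by\in\Phi_j\setminus\{\bx^*\}}P_jh_{\by}\|\by\|^{-\alpha}},
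\end{equation*}
where $\No\ge0$ is the noise power. For thresholds $\tau_i>0$, the coverage probability is
\begin{equation*}
\pc=\sum_{i\in\cK}\Pb(\sinr>\tau_i,\cS_i).
\end{equation*}

Ties can be ignored throughout. Indeed, given the parents, the cluster sizes and the number of points of each PPP tier in each square of a unit grid, the BS positions are independent and have densities. The average powers are therefore almost surely distinct, and they remain so after multiplication by independent positive factors.

\section{Coverage Probability Analysis}

Fix a tier $i$, and write $\tau=\tau_i$ and $\bar P_{j,i}=(P_j/P_i)^{1/\alpha}$. For $\by\in\Phi_j$, let $d_{\by}=\|\by\|/\bar P_{j,i}$. Every BS then has average power $P_id_{\by}^{-\alpha}$, and $d_{\by}=\|\by\|$ in tier $i$.

\subsection{Coverage as an Association Probability}

Give the BSs i.i.d.\ factors $U_{\by}\in(0,1]$ with
\begin{equation*}
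\Pb(U_{\by}>u)=\frac{1}{1+\tau u^{\alpha}}\quad(0\le u<1),\qquad \Pb(U_{\by}=1)=\frac1{1+\tau}.
\end{equation*}
Call $V_{\by}=U_{\by}d_{\by}$ the {\em virtual distance} of $\by$. For a BS at a given position,
\begin{equation}\label{eq:tail}
\Pb(V_{\by}>r)=\frac{\one(d_{\by}>r)}{1+\tau(r/d_{\by})^{\alpha}}.
\end{equation}

\begin{ndef}
A BS $\by$ is {\em eligible} if it belongs to tier $i$ and $U_{\by}=1$. The {\em leader} of a set of BSs is its member with the smallest virtual distance, if there is one.
\end{ndef}

The leader of the network is the BS that the user would select if each BS had the association bias $U_{\by}^{-\alpha}$. Let $V^*$ be its virtual distance.

\begin{lemma}\label{lem:bias}
For either type of user,
\begin{equation*}
\Pb(\sinr>\tau,\cS_i)=(1+\tau)\,\E\Big[e^{-\tau\No (V^*)^{\alpha}/P_i}\,\one(\text{the leader of the network is eligible})\Big].
\end{equation*}
\end{lemma}
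\begin{IEEEproof}
Fix the BS positions, take $\bx\in\Phi_i$ and put $r=d_{\bx}$. The BS $\bx$ serves the user with $\sinr>\tau$ exactly when $d_{\by}>r$ for all $\by\ne\bx$ and $h_{\bx}>\tau\No r^\alpha/P_i+\sum_{\by\neq\bx}\tau(r/d_{\by})^\alpha h_{\by}$. Since $\Pb(h_{\bx}>s)=e^{-s}$ and $\E[e^{-sh_{\by}}]=1/(1+s)$, this has probability
\begin{align*}
e^{-\tau\No r^{\alpha}/P_i}\prod_{\by\ne\bx}\frac{\one(d_{\by}>r)}{1+\tau(r/d_{\by})^{\alpha}}
&\stackrel{(a)}{=}e^{-\tau\No r^{\alpha}/P_i}\,\Pb(V_{\by}>r\text{ for all }\by\ne\bx)\\
&\stackrel{(b)}{=}(1+\tau)\,e^{-\tau\No r^{\alpha}/P_i}\,\Pb(\bx\text{ is eligible and is the leader}).
\end{align*}
Step $(a)$ is \eqref{eq:tail}. Step $(b)$ holds because $\bx$ is eligible with probability $1/(1+\tau)$, independently of the other BSs, and in that case $V_{\bx}=r$. Now sum over $\bx\in\Phi_i$ and average over the positions.
\end{IEEEproof}

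\subsection{Leader of a Poisson Set}

Call a random set of BSs {\em Poisson with parameters $(\Lambda,a)$} if the pairs (virtual distance, eligibility) of its members form a PPP on $(0,\infty)\times\{\text{yes},\text{no}\}$, the mean number of members with virtual distance at most $r$ is $\Lambda(r)<\infty$, and the virtual distances of the eligible members have intensity $a(r)/(1+\tau)$. By superposition, the parameters of independent Poisson sets add.

\begin{lemma}\label{lem:leader}
A Poisson set with parameters $(\Lambda,a)$ has no virtual distance in $(0,r]$ with probability $e^{-\Lambda(r)}$, and
\begin{equation*}
\Pb(\text{its leader is eligible and has virtual distance in }\dd r)=\frac{a(r)}{1+\tau}\,e^{-\Lambda(r)}\,\dd r.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
The first claim is the void probability. Put $A(r)=\int_0^r a(s)\,\dd s/(1+\tau)$. The smallest eligible virtual distance exceeds $r$ with probability $e^{-A(r)}$, so its density on $(0,\infty)$ is $a(r)e^{-A(r)}/(1+\tau)$. The ineligible members form an independent PPP, which avoids $(0,r]$ with probability $e^{-(\Lambda(r)-A(r))}$. Multiply the two expressions.
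\end{IEEEproof}

\subsection{Coverage Probability}

The results are stated in terms of the following two functions from \cite{SDMA}:
\begin{align*}
\cC_{j,i}(r,\bz)&=\exp\Bigg(-\bar m_j\Bigg(1-\int_{\bar P_{j,i}r}^{\infty}\frac{f_{{\rm d}_j}(y|\bz)}{1+\tau_i(\bar P_{j,i}r/y)^{\alpha}}\,\dd y\Bigg)\Bigg),\\
\rho(\tau_i,\alpha)&=1+\tau_i^{2/\alpha}\int_{\tau_i^{-2/\alpha}}^{\infty}\frac{\dd t}{1+t^{\alpha/2}}.
\end{align*}

\begin{theorem}[\Type~1]\label{thm:1}
For every $i\in\cK$,
\begin{equation}\label{eq:type1}
\Pb(\sinr>\tau_i,\cS_i)=\int_0^\infty e^{-\tau_i\No r^{\alpha}/P_i}\,e^{-\Lambda_i(r)}\,a_i(r)\,\dd r,
\end{equation}
where
\begin{align*}
\Lambda_i(r)&=\sum_{j\in\cK_1}\lambda_{{\rm p}_j}\int_{\R^2}\big(1-\cC_{j,i}(r,\bz)\big)\,\dd\bz+\pi r^2\sum_{j\in\cK_2}\lambda_j\bar P_{j,i}^2\,\rho(\tau_i,\alpha),\\
a_i(r)&=\begin{cases}
\lambda_{{\rm p}_i}\bar m_i\displaystyle\int_{\R^2}f_{{\rm d}_i}(r|\bz)\,\cC_{i,i}(r,\bz)\,\dd\bz,& i\in\cK_1,\\[1ex]
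2\pi\lambda_ir,& i\in\cK_2.
\end{cases}
\end{align*}
\end{theorem}
\begin{IEEEproof}
By displacement, each of the following three sets is Poisson. We read off their parameters, recalling that a tier-$i$ BS is eligible with probability $1/(1+\tau)$ and then keeps its true distance.

{\em A PPP tier $j$.} Put $b=\bar P_{j,i}r$. By \eqref{eq:tail} and the substitution $t=\tau^{-2/\alpha}(y/b)^2$,
\begin{equation}\label{eq:ppp}
\begin{split}
\Lambda(r)&=\pi\lambda_jb^2+2\pi\lambda_j\int_b^\infty\frac{\tau(b/y)^\alpha}{1+\tau(b/y)^\alpha}\,y\,\dd y=\pi\lambda_jb^2\rho(\tau,\alpha),\\
a(r)&=\one(j=i)\,2\pi\lambda_jr.
\end{split}
\end{equation}
This mean count is finite because $\alpha>2$. It depends only on the intensity of the tier, so the mean counts for PCP tiers are finite too.

{\em A tier-$j$ cluster with center $\bz$.} Its true distances have intensity $\bar m_jf_{{\rm d}_j}(\cdot|\bz)$. By \eqref{eq:tail} and the definition of $\cC_{j,i}$,
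\begin{equation}\label{eq:cluster}
e^{-\Lambda(r)}=\cC_{j,i}(r,\bz),\qquad a(r)=\one(j=i)\,\bar m_jf_{{\rm d}_j}(r|\bz).
\end{equation}

{\em The cluster leaders of a PCP tier $j$.} Each parent $\bz$ independently produces at most one leader, whose law is given by Lemma~\ref{lem:leader} and \eqref{eq:cluster}. Integrating this law against $\lambda_{{\rm p}_j}\dd\bz$ gives
\begin{equation}\label{eq:leaders}
\begin{split}
\Lambda(r)&=\lambda_{{\rm p}_j}\int_{\R^2}\big(1-\cC_{j,i}(r,\bz)\big)\,\dd\bz,\\
a(r)&=\one(j=i)\,\lambda_{{\rm p}_j}\bar m_j\int_{\R^2}f_{{\rm d}_j}(r|\bz)\,\cC_{j,i}(r,\bz)\,\dd\bz.
\end{split}
\end{equation}

Now delete from every cluster all BSs except its leader. This does not change the leader of the network. What remains is the union of the independent Poisson sets \eqref{eq:ppp} and \eqref{eq:leaders}, one for each tier, so it is Poisson with parameters $(\Lambda_i,a_i)$. Lemmas~\ref{lem:bias} and~\ref{lem:leader} give \eqref{eq:type1}.
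\end{IEEEproof}

\begin{theorem}[\Type~2]\label{thm:2}
For every $i\in\cK$, with $\Lambda_i$ and $a_i$ as in Theorem~\ref{thm:1},
\begin{multline}\label{eq:type2}
\Pb(\sinr>\tau_i,\cS_i)=\int_0^\infty e^{-\tau_i\No r^{\alpha}/P_i}\,e^{-\Lambda_i(r)}\\
\times\E_{\bz_0}\Big[\big(a_i(r)+\one(i=q)\,\bar m_qf_{{\rm d}_q}(r|\bz_0)\big)\,\cC_{q,i}(r,\bz_0)\Big]\,\dd r.
\end{multline}
\end{theorem}
\begin{IEEEproof}
Given $\bz_0$, the representative cluster is one more independent Poisson set in the union above. By \eqref{eq:cluster}, it multiplies $e^{-\Lambda_i(r)}$ by $\cC_{q,i}(r,\bz_0)$ and adds $\one(i=q)\bar m_qf_{{\rm d}_q}(r|\bz_0)$ to $a_i(r)$. Apply Lemma~\ref{lem:leader}, average over $\bz_0$, and use Lemma~\ref{lem:bias}.
\end{IEEEproof}

\begin{remark}
The formulas of \cite{SDMA} are written for isotropic offspring densities. In that case $f_{{\rm d}_j}(r|\bz)$ and $\cC_{j,i}(r,\bz)$ depend on $\bz$ only through $z=\|\bz\|$, so that
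\begin{equation*}
\int_{\R^2}(\cdot)\,\dd\bz=2\pi\int_0^\infty(\cdot)\,z\,\dd z,\qquad
\E_{\bz_0}[\,\cdot\,]=\int_0^\infty(\cdot)\,f_{{\rm d}_{\rm u}}(z_0|0)\,\dd z_0.
\end{equation*}
Then \eqref{eq:type1} for $i\in\cK_1$ and $i\in\cK_2$ gives the two expressions of \cite[Theorem~1]{SDMA}, and \eqref{eq:type2} for $i\in\cK_1\setminus\{q\}$, $i=q$ and $i\in\cK_2$ gives the three expressions of \cite[Theorem~2]{SDMA}.
\end{remark}

\section{Results and Discussions}

\subsection{Meaning of the Terms}

The proof gives each term of the formulas a direct meaning. The function $\cC_{j,i}(r,\bz)$ is the probability that a cluster at $\bz$ has no virtual distance in $(0,r]$, and $e^{-\Lambda_i(r)}$ is the same probability for the whole \Type~1 network. The integral in $a_i(r)$, which arises in \cite{SDMA,Miyoshi18,SAD20} from a sum-product functional, is $1+\tau_i$ times the intensity of the eligible cluster leaders. Thus all five expressions of \cite{SDMA} are instances of the nearest-point density in Lemma~\ref{lem:leader}. For a single PPP tier without noise, the leader is eligible with probability $1/((1+\tau)\rho(\tau,\alpha))$, and Lemma~\ref{lem:bias} returns the value $\pc=1/\rho(\tau,\alpha)$ of \cite{ABG}.

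\subsection{Variation of the Cluster Size Distribution}

Conditioning on the parents produces a PPP only when the cluster sizes are Poisson. Our proof uses that assumption only to find the leader of one cluster. Suppose instead that the cluster sizes of tier $j$ have finite mean and generating function $\psi_j$. Let $p=p_{j,i}(r,\bz)$ be the integral in the definition of $\cC_{j,i}$, which is the probability that one offspring of $\bz$ has virtual distance above $r$. A cluster of $n$ BSs avoids $(0,r]$ with probability $p^n$, and it has an eligible leader at $r$ with density $\one(j=i)\,np^{n-1}f_{{\rm d}_j}(r|\bz)/(1+\tau)$. The cluster leaders are still Poisson by displacement. Averaging over $n$ shows that Theorem~\ref{thm:1} holds with $\psi_j(p_{j,i})$ in place of $\cC_{j,i}$ in $\Lambda_i$, and with $\psi_i'(p_{i,i})$ in place of $\bar m_i\cC_{i,i}$ in $a_i$.

\section{Conclusion}

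We have derived the coverage probability of the PCP-based HetNet model under max-power association from void probabilities and the basic closure properties of the PPP. Random biasing replaces the sum of the interference powers by a minimum of virtual distances, after which each cluster acts as a single point. Lemma~\ref{lem:bias} relies on Rayleigh fading, but it is proved for fixed BS positions. It may therefore be useful for other spatial models in which a nearest point is easier to describe than the interference.

\end{document}
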